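\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\ra}{\rightarrow}
\newcommand{\itm}[1]{\par\smallskip\noindent{\bf (#1)}}

\begin{document}

\title[Quasi--shuffle algebras and suspensions]{Unstable quasi--shuffle algebras, free pro--$p$ groups, and the suspensions of $BG$}
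\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kuhn proved that the Hopf algebra $H^*(\Omega\Sigma X;\F_p)$ depends only on the stable homotopy type of $X$, and asked whether this remains true when Steenrod operations are included. We show that it fails at every prime.

We then study what replaces his theorem. Two unstable quasi--shuffle Hopf algebras are isomorphic as soon as their underlying unstable algebras are. When $H^*(X)$ is finitely generated and Nil--closed, a complete invariant is the functor taking an elementary abelian group $V$ to the free pro--$p$ group on the maps $H^*(X)\ra H^*(BV)$.

This invariant has a fixed point property which survives any finite number of suspensions, although it is lost stably. We use it to classify the finite suspensions of the classifying spaces of finite $p$--solvable groups, and more generally of groups with a self--centralizing normal $p$--subgroup. If a group $G$ of this kind is generated by $p$--elements, then each single $\Sigma^nBG$ determines $BG^{\wedge}_p$ among all finite groups. The suspension spectrum does not.
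\end{abstract}

\maketitle

\section{Introduction}

\subsection{An overview}

Fix a prime $p$. Homology and cohomology have coefficients in $\F_p$ unless we say otherwise.

In \cite{kuhn}, Kuhn shows that the Hopf algebra $H^*(\Omega\Sigma X)$ retains nothing of the ring $H^*(X)$ beyond its $p$th power map. Since this map is a Steenrod operation, stably equivalent spaces give isomorphic Hopf algebras. He asks \cite[Remark 7.3]{kuhn} whether the isomorphism can be chosen to respect the Steenrod algebra. Behind this lies a broader question: what does a suspension of $X$ remember that the suspension spectrum forgets?

We answer Kuhn's question in the negative, and identify a nonabelian invariant that accounts for the failure when $H^*(X)$ is Nil--closed. This leads to an answer to the broader question for a large class of classifying spaces.

For finite groups, the homotopy type of $BG^{\wedge}_p$ is classified by $p$--fusion \cite{oliver odd, oliver two}. The much coarser stable classification is the subject of \cite{mp, ragnarsson}. Our main result, Theorem \ref{main thm}, treats the spaces $\Sigma^nBG$ lying between these extremes, for a class of groups that includes all solvable groups. The answer is the same for every finite $n\geq 1$, and is close to the unstable one.

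\subsection{Unstable quasi--shuffle algebras}

Let $\K$ be the category of connected unstable algebras of finite type over the Steenrod algebra. For $A\in\K$ with augmentation ideal $\bar A$, let
$$J^{\vee}(A)=\bigoplus_{n\geq 0}\bar A^{\otimes n}$$
be the quasi--shuffle Hopf algebra of \cite{nr, kuhn}. Its coproduct cuts a word in two. Its product is the sum of all shuffles in which a letter of one word is also allowed to merge with a letter of the other. The Steenrod algebra acts by the Cartan formula. For a connected unstable Hopf algebra $R$, maps of unstable Hopf algebras $R\ra J^{\vee}(A)$ correspond to maps $R\ra A$ in $\K$. For a connected space $X$ of finite type,
$$H^*(\Omega\Sigma X)\simeq J^{\vee}(H^*(X)).$$

With Steenrod operations ignored, Kuhn proves that three conditions are equivalent: $\bar A\simeq\bar B$ compatibly with $p$th powers, $J^{\vee}(A)\simeq J^{\vee}(B)$ as algebras, and $J^{\vee}(A)\simeq J^{\vee}(B)$ as Hopf algebras. Part of this goes back to Newman and Radford \cite{nr}, and Bauer \cite{bauer} has related results about iterated loopspaces.

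Once the operations are restored, an isomorphism of unstable modules $\bar A\simeq \bar B$ is no longer enough.

\begin{ex}\label{lens ex}
Let $X=S^{2p-1}/C_p$ be the standard lens space, so that $X=\mathbb RP^3$ if $p=2$. Let $Y$ be the wedge of its $(2p-2)$--skeleton with $S^{2p-1}$. Then $X$ and $Y$ are stably equivalent, but no algebra isomorphism $H^*(\Omega\Sigma X)\simeq H^*(\Omega\Sigma Y)$ commutes with the Bockstein.
\end{ex}

\subsection{What determines an unstable quasi--shuffle algebra?}

The other half of Kuhn's theorem holds in full generality.

\begin{thm}\label{alg thm}
For $A,B\in\K$, the following are equivalent.
\itm{a} $J^{\vee}(A)\simeq J^{\vee}(B)$ as unstable algebras.
\itm{b} $J^{\vee}(A)\simeq J^{\vee}(B)$ as unstable Hopf algebras.
\end{thm}

We next replace the linear invariant. The letter $V$ always denotes a finite elementary abelian $p$--group.

\begin{defns}
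For $A\in\K$, let $S_A(V)=\Hom_{\K}(A,H^*(BV))$. This set is pointed by the trivial map and is contravariant in $V$. Call $A$ {\em closed} if the map
$$A\ra\lim_{(V,\,s\in S_A(V))}H^*(BV)$$
is an isomorphism. For a finite pointed set $S$, let $\Pi(S)$ be the free pro--$p$ group on $S$, with the basepoint as identity element.
\end{defns}

The sets $S_A(V)$ are finite when $A$ is finitely generated. The closed algebras are the Nil--closed algebras of Henn, Lannes, and Schwartz \cite{hls}, and include all rings of invariants $H^*(BV)^{\Gamma}$.

\begin{thm}\label{prop thm}
Let $A,B\in\K$, with $S_A(V)$ and $S_B(V)$ finite for all $V$. If $J^{\vee}(A)\simeq J^{\vee}(B)$ as unstable algebras, then there is an isomorphism of pro--$p$ groups
$$\Pi(S_A(V))\simeq\Pi(S_B(V))$$
natural in $V$. The converse holds when $A$ and $B$ are closed.
\end{thm}

This has computable consequences. For example, $J^{\vee}(A)$ determines the number of points of $S_A(V)$ fixed by $K$, for every subgroup $K\leq GL(V)$ that is generated by $p$--elements. The stable homotopy type of $X$ need not determine these numbers for $A=H^*(X)$.

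\subsection{When do two classifying spaces have equivalent suspensions?}

For a finite group $G$, let $O_p(G)$ be its largest normal $p$--subgroup. Let $G^{\circ}$ be the subgroup generated by its $p$--elements, usually written $O^{p'}(G)$. One says that $G$ has {\em characteristic $p$} if $C_G(O_p(G))\leq O_p(G)$. In that case $G/G^{\circ}$ is a subgroup of $\Out(G^{\circ})$ of order prime to $p$.

If $G$ is $p$--solvable, its quotient by its largest normal $p'$--subgroup has characteristic $p$, by the Hall--Higman lemma. This quotient has the same $p$--completed classifying space as $G$.

\begin{defns}
Subgroups $U,U'$ of a finite group are {\em pointwise conjugate} if every conjugacy class meets $U$ and $U'$ in the same number of elements.

Groups $G,H$ of characteristic $p$ are {\em akin} if there is an isomorphism $G^{\circ}\simeq H^{\circ}$ under which $G/G^{\circ}$ and $H/H^{\circ}$ are pointwise conjugate in $\Out(G^{\circ})$.
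\end{defns}

\begin{thm}\label{main thm}
Let $G$ be a finite group of characteristic $p$, and let $H$ be any finite group. The following are equivalent.
\itm{a} $\Sigma^nBG$ and $\Sigma^nBH$ are $p$--locally equivalent for some $n\geq 1$.
\itm{b} $\Sigma BG$ and $\Sigma BH$ are $p$--locally equivalent.
\itm{c} $BH^{\wedge}_p\simeq (BH_1)^{\wedge}_p$ for some group $H_1$ of characteristic $p$ akin to $G$.
\par\smallskip\noindent
If $H$ also has characteristic $p$, they hold if and only if $H$ is akin to $G$.
\end{thm}

Since $\Sigma^nBG$ is the wedge of its localizations, this also classifies the integral homotopy types $\Sigma^nBG$ for all finite solvable groups. When $G=G^{\circ}$, only $G$ is akin to $G$, and we get a rigidity statement.

\begin{cor}
Let $G$ have characteristic $p$ and be generated by $p$--elements. If $H$ is a finite group and $\Sigma^nBG\simeq\Sigma^nBH$ $p$--locally for some $n\geq1$, then $BG^{\wedge}_p\simeq BH^{\wedge}_p$.
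\end{cor}

\begin{rem}
Pointwise conjugacy appears in Martino and Priddy's stable classification for groups with a normal Sylow subgroup \cite{mp}. That is the case in which $G^{\circ}$ is a $p$--group. Example \ref{wreath ex} shows that the stable and finite classifications differ beyond it.
\end{rem}

\subsection{Rings of invariants, and a second counterexample}

For affine groups, the algebraic problem and the homotopical one have the same solution.

\begin{thm}\label{inv thm}
For subgroups $\Gamma,\Gamma'\leq GL(V)$, the following are equivalent.
\itm{a} After conjugating $\Gamma'$, the groups $\Gamma^{\circ}$ and $\Gamma'^{\circ}$ equal a common subgroup $K$, and $\Gamma/K$ and $\Gamma'/K$ are pointwise conjugate in $N_{GL(V)}(K)/K$.
\itm{b} $J^{\vee}(H^*(BV)^{\Gamma})\simeq J^{\vee}(H^*(BV)^{\Gamma'})$ as unstable algebras.
\par\smallskip\noindent
If $O_p(\Gamma)=O_p(\Gamma')=1$, they are also equivalent to each of the following.
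\itm{c} $H^*(\Omega\Sigma B(V\rtimes\Gamma))\simeq H^*(\Omega\Sigma B(V\rtimes\Gamma'))$ as unstable algebras.
\itm{d} $\Sigma B(V\rtimes\Gamma)$ and $\Sigma B(V\rtimes\Gamma')$ are $p$--locally equivalent.
\end{thm}

\begin{ex}\label{wreath ex}
Choose an odd prime $q\equiv 1 \bmod p$, and $\zeta\in\F_q^{\times}$ of order $p$. Let $M=\F_q^3$, and let $M'$ be the same set with the Heisenberg product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
Let $C_p$ act on both by $(x,y,z)\mapsto(\zeta x,\zeta y,\zeta^2z)$. Put $\Gamma=M\rtimes C_p$ and $\Gamma'=M'\rtimes C_p$, and form the regular wreath products $G=C_p\wr\Gamma$ and $H=C_p\wr\Gamma'$.

These groups are solvable, and $BG^{\wedge}_p$ and $BH^{\wedge}_p$ are stably equivalent. However, $\Sigma^nBG^{\wedge}_p\not\simeq\Sigma^nBH^{\wedge}_p$ for every $n$, and $H^*(\Omega\Sigma BG)$ and $H^*(\Omega\Sigma BH)$ are not isomorphic as unstable algebras.
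\end{ex}

\subsection{Organization of the paper}

Section \ref{background sec} collects the results we quote, along with a splitting lemma. Theorem \ref{alg thm} is proved in \S\ref{cancel sec} and Theorem \ref{prop thm} in \S\ref{prop sec}. In \S\ref{tight sec} we isolate a fixed point property shared by maps of unstable quasi--shuffle algebras and maps between finite suspensions. Theorems \ref{main thm} and \ref{inv thm} are deduced from it in \S\ref{proof sec}. The two examples are checked in \S\ref{ex sec}. In \S\ref{app sec} we decide, for every finite group, whether the transfer splitting of $BG$ has a counterpart after finitely many suspensions.

\section{Background material}\label{background sec}

For finite groups $P$ and $G$, let $\Rep(P,G)$ be the set of $G$--conjugacy classes of homomorphisms $P\ra G$, and let $\Inj(P,G)$ be the subset of injective classes. The group $\Out(P)$ acts on both by precomposition. The stabilizer of an injection $\psi$ is the group $\Out_G(\psi P)$ of outer automorphisms induced by $G$, transported along $\psi$.

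\subsection{Lannes' functor in degree zero}

We use the following facts from \cite{lannes}; see also \cite[Chapter 3]{schwartz}. There is an exact functor $T^0_V$ from unstable modules to vector spaces such that the dual of $T^0_VM$ is the space of module maps $M\ra H^*(BV)$. It preserves direct sums and is symmetric monoidal. For $A\in\K$, the algebra $T^0_VA$ is the algebra of continuous $\F_p$--valued functions on the profinite set $S_A(V)$. For a finite group $G$, one has $S_{H^*(BG)}(V)=\Rep(V,G)$.

By exactness, if $A=H^*(BV)^{\Gamma}$, then $S_A(V')=\Gamma\backslash\Hom(V',V)$.

\subsection{Maps from $BP$ to a suspension}

Let $P$ be a finite $p$--group and $G$ a finite group. By \cite{dz} and \cite[Proposition 2.1]{bl},
\begin{equation}\label{dz eq}
\Map(BP,BG^{\wedge}_p)\simeq\coprod_{\rho\in\Rep(P,G)}BC_G(\rho P)^{\wedge}_p.
\end{equation}
We also need the following special case of \cite[Proposition 4.2]{blo}.

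\begin{prop}\label{blo prop}
Let $Z$ be a functor from a finite poset to spaces. Suppose that, for all $c$ and all $P_0\leq P$, the space $\Map(BP_0,Z(c))$ is $p$--complete, has finitely many components, and has cohomology of finite type. Then the natural map
$$\big(\hocolim_c\Map(BP,Z(c))\big)^{\wedge}_p\ra\Map\big(BP,(\hocolim_c Z(c))^{\wedge}_p\big)$$
is an equivalence.
\end{prop}

\begin{cor}\label{theta cor}
Let $n\geq 2$. A $p$--local map $f:\Sigma^nBG\ra\Sigma^nBH$ induces linear maps
$$\theta:\F_p[\Rep(P,G)]\ra\F_p[\Rep(P,H)],$$
natural for all homomorphisms of finite $p$--groups, and functorial in $f$.
\end{cor}

\begin{proof}
The join $Y*S^{n-1}\simeq\Sigma^nY$ is a homotopy colimit over the faces of an $n$--simplex, ordered by reverse inclusion, with $Y$ at the top face and points elsewhere. By \eqref{dz eq} and Proposition \ref{blo prop}, the space $\Map(BP,(\Sigma^nBG)^{\wedge}_p)$ is the $p$--completion of $\Map(BP,BG^{\wedge}_p)*S^{n-1}$. So it is simply connected, and its $n$th homotopy group is the kernel of the augmentation $\Z_p[\Rep(P,G)]\ra\Z_p$, naturally in $P$. Reduce modulo $p$, and add the summand spanned by the trivial homomorphism.
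\end{proof}

\subsection{Pointwise conjugate subgroups}

Let $U,U'$ be subgroups of order prime to $p$ in a finite group $L$. The modules $\F_p[L/U]$ and $\F_p[L/U']$ are projective, and hence are determined by their Brauer characters. So they are isomorphic if and only if $U$ and $U'$ are pointwise conjugate.

The next lemma uses the standard telescope construction, as in \cite{hk}.

\begin{lem}\label{tel lem}
Let $G_0$ be a normal subgroup of index prime to $p$ in each of the finite groups $G$ and $H$. Let $U$ and $U'$ be the images of $G$ and $H$ in $L=\Out(G_0)$. Localize at $p$.
\itm{a} $\Sigma BG$ is a retract of $\Sigma BG_0$.
\itm{b} If $U$ and $U'$ are pointwise conjugate, then $\Sigma BG\simeq\Sigma BH$.
\end{lem}

\begin{proof}
Put $Y=\Sigma BG_0$. By adding maps along the suspension coordinate, we can realize the action of any element of $\F_p[L]$ on $\tilde H_*(Y)$ by a self map. Let $e,e'\in\F_p[L]$ be the averaging idempotents of $U,U'$. The map from $Y$ to the wedge of the telescopes of maps realizing $e$ and $1-e$ is a mod $p$ homology isomorphism. These spaces are simply connected, and their reduced integral homology groups are finite $p$--groups, so this map is an equivalence.

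Thus $Y$ has a wedge summand $Y_e$ with homology $e\tilde H_*(Y)$. As $\tilde H_*(\Sigma BG)$ is the space of $U$--coinvariants of $\tilde H_*(Y)$, the composite $Y_e\ra Y\ra\Sigma BG$ is an equivalence. This proves (a).

In (b), the isomorphism $\F_p[L]e\simeq\F_p[L]e'$ provides $x\in e'\F_p[L]e$ and $y\in e\F_p[L]e'$ with $yx=e$ and $xy=e'$. Then $Y_e\ra Y\xrightarrow{x}Y\ra\Sigma BH$ is an equivalence.
\end{proof}

\section{Cancellation, and the proof of Theorem \ref{alg thm}}\label{cancel sec}

We dualize. Throughout this section, coalgebras and Hopf algebras are connected, cocommutative, of finite type, and equipped with degree lowering Steenrod operations. All maps respect these operations. The dual of $J^{\vee}$ is the free Hopf algebra functor $J$, and $J(C)$ is the tensor algebra on $\bar C$. We write $*$ for the free product, and $C\wedge E$ for the quotient of $C\otimes E$ whose positive part is $\bar C\otimes\bar E$.

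The plan is to apply $J$ a second time and then cancel. Cancellation is used in a similar way for spaces in \cite{hw}.

\begin{lem}\label{james lem}
If $E$ is the coalgebra underlying $J(C)$, then
$$J(E)\simeq J(C)*J(C\wedge E).$$
\end{lem}

\begin{proof}
Write $[-]:E\ra J(E)$ for the canonical map. Coalgebra maps $C\otimes E\ra J(E)$ form a group under convolution, so we can form $(c,e)\mapsto[c]^{-1}[ce][e]^{-1}$. This is trivial on $C\otimes 1$ and $1\otimes E$, and so factors through $C\wedge E$. Together with the inclusion of $C$, it defines a Hopf algebra map $J(C)*J(C\wedge E)\ra J(E)$.

On indecomposables, convolution becomes addition. The map there is thus the isomorphism $\bar C\oplus(\bar C\otimes\bar E)\ra\bar E$ given by inclusion and multiplication. Both sides are tensor algebras, so we have an isomorphism.
\end{proof}

For a Hopf algebra $R$, let $R_{\leq n}$ denote its part in degrees at most $n$, with all the structure defined in that range. This is a Hopf algebra for the tensor product truncated above degree $n$.

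\begin{lem}\label{range lem}
If $J(C)_{\leq n-1}\simeq J(D)_{\leq n-1}$, then $J(C\wedge E)_{\leq n}\simeq J(D\wedge E)_{\leq n}$ for every coalgebra $E$.
\end{lem}

\begin{proof}
For a Hopf algebra $R$, let $R\odot E$ be the algebra generated by bilinear symbols $r\odot e$, subject to
$$rs\odot e=\sum\pm(r\odot e')(s\odot e''),\qquad 1\odot e=\epsilon(e),\qquad r\odot 1=\epsilon(r).$$
Here $\Delta e=\sum e'\otimes e''$, with Koszul signs. Each family of relations equates two coalgebra maps. So the coproduct and Steenrod operations of $R\otimes E$ make $R\odot E$ a Hopf algebra.

An algebra map $R\odot E\ra\Lambda$ amounts to an algebra map from $R$ to the convolution algebra $\Hom(E,\Lambda)$ whose value at $1\in E$ is $\epsilon$. When $R=J(C)$, this amounts to a linear map $\bar C\otimes\bar E\ra\Lambda$. Hence $J(C)\odot E=J(C\wedge E)$.

Only generators and relations with $|e|>0$ are needed to present $R\odot E$. In degrees at most $n$, these involve $R$ only in degrees at most $n-1$.
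\end{proof}

The next proof is Lov\'asz's counting argument \cite{lovasz}.

\begin{lem}\label{cancel lem}
If $(R*Z)_{\leq n}\simeq(R'*Z')_{\leq n}$ and $Z_{\leq n}\simeq Z'_{\leq n}$, then $R_{\leq n}\simeq R'_{\leq n}$.
\end{lem}

\begin{proof}
Among finite Hopf algebras truncated at $n$, morphism sets are finite and nonempty, and the truncated free product is the coproduct. Therefore $|\Hom(R_{\leq n},T)|=|\Hom(R'_{\leq n},T)|$ for every $T$. Sorting morphisms by their images, and inducting on $\dim T$, shows that the numbers of surjections onto $T$ also agree. So each of $R_{\leq n}$ and $R'_{\leq n}$ maps onto the other, and they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg thm}]
Only (a)$\Rightarrow$(b) needs proof. Suppose that the coalgebras $J(C)$ and $J(D)$ are both isomorphic to $E$. By Lemma \ref{james lem},
$$J(C)*J(C\wedge E)\simeq J(D)*J(D\wedge E).$$
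Lemmas \ref{range lem} and \ref{cancel lem} now give $J(C)_{\leq n}\simeq J(D)_{\leq n}$ by induction on $n$. The sets of such isomorphisms form a tower of nonempty finite sets. A point of the inverse limit is a Hopf algebra isomorphism $J(C)\simeq J(D)$.
\end{proof}

\section{Free pro--$p$ groups, and the proof of Theorem \ref{prop thm}}\label{prop sec}

The coproduct of $J^{\vee}(A)$ makes $S_{J^{\vee}(A)}(V)$ a profinite group, and the projection $J^{\vee}(A)\ra A$ maps $S_A(V)$ into it.

\begin{prop}\label{points prop}
If $S=S_A(V)$ is finite, this map extends to an isomorphism $\Pi(S)\simeq S_{J^{\vee}(A)}(V)$.
\end{prop}

\begin{proof}
The algebra $T^0_V\bar A$ has a basis of orthogonal idempotents $\delta_s$, indexed by the nontrivial $s\in S$. The structure maps of $J^{\vee}(A)$ are built from sums, tensor products, symmetries, and the product of $A$. Hence $T^0_VJ^{\vee}(A)$ is the ungraded quasi--shuffle algebra on the $\delta_s$.

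Its dual is the noncommutative power series algebra $\F_p\langle\langle x_s\rangle\rangle$, with
$$\Delta(x_s)=x_s\otimes 1+x_s\otimes x_s+1\otimes x_s.$$
The Magnus map $s\mapsto 1+x_s$ identifies this algebra with the completed group algebra $\F_p[[\Pi(S)]]$ \cite[I.1.5]{serre}, and it respects coproducts. So $T^0_VJ^{\vee}(A)$ is the Hopf algebra of continuous functions on $\Pi(S)$.
\end{proof}

The isomorphism is natural in $V$, since it is natural on generators.

\begin{proof}[Proof of Theorem \ref{prop thm}]
The first statement follows from Theorem \ref{alg thm} and Proposition \ref{points prop}. If $A$ is closed, the set of unstable Hopf algebra maps $J^{\vee}(B)\ra J^{\vee}(A)$ is
$$\Hom_{\K}(J^{\vee}(B),A)=\lim_{(V,\,s\in S_A(V))}\Pi(S_B(V)).$$
The right side is the set of natural transformations $S_A\ra\Pi(S_B)$. These preserve basepoints, by naturality for $V\ra 0$. They thus correspond to natural continuous homomorphisms $\Pi(S_A)\ra\Pi(S_B)$. So $R\mapsto S_R$ is fully faithful on the Hopf algebras in question, which gives the converse.
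\end{proof}

Here is the property of $\Pi(S)$ that its abelianization lacks. For $w\in\Pi(S)$, let $c_s(w)\in\F_p$ be the exponent of $s$ in the image of $w$ in the Frattini quotient.

\begin{lem}\label{fixed lem}
Let $g$ be an automorphism of the finite pointed set $S$, of $p$--power order, and suppose that $g$ fixes $w\in\Pi(S)$. Then $c_s(w)=0$ whenever $gs\neq s$.
\end{lem}

\begin{proof}
As in the last proposition, regard $w$ as an algebra map from the quasi--shuffle algebra on the $\delta_s$ to $\F_p$. It is $g$--invariant, and $w(\delta_s)=c_s(w)$.

Let $s_1,\dots,s_m$ be the orbit of $s$, with $m>1$. The $\delta_{s_i}$ are orthogonal, so their quasi--shuffle product is the sum of the $m!$ words that use each of them once. The group generated by $g$ permutes these words in orbits of size $m$, and $p$ divides $m$. Applying $w$ gives $c_s(w)^m=0$.
\end{proof}

\section{Tight maps of permutation modules}\label{tight sec}

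\begin{defn}
Let $L$ be a finite group, and let $T,T'$ be finite $L$--sets. An $L$--linear map $\theta:\F_p[T]\ra\F_p[T']$ is {\em tight} if, whenever a $p$--element of $L$ fixes $t\in T$, it fixes every point in the support of $\theta(t)$. A {\em tight isomorphism} is a tight map with a tight inverse.
\end{defn}

A tight isomorphism restricts to an isomorphism $\F_p[T^K]\simeq\F_p[T'^K]$ for each $K\leq L$ with $K=K^{\circ}$. By contrast, the transfer $\F_p\ra\F_p[C_p]$ is not tight.

\subsection{Two sources of tight maps}

Call an element of $S_A(V)$ {\em degenerate} if it is pulled back from a proper quotient of $V$. Let $I_A(V)$ be the set of nondegenerate elements. Thus $I_A(V)=\Inj(V,G)$ if $A=H^*(BG)$, and $I_A(V)=\Gamma\backslash GL(V)$ if $A=H^*(BV)^{\Gamma}$.

\begin{prop}\label{hopf tight prop}
Let $A,B$ be as in Theorem \ref{prop thm}. If $J^{\vee}(A)\simeq J^{\vee}(B)$ as unstable algebras, there are tight isomorphisms of $GL(V)$--modules
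$$\F_p[S_A(V)]\simeq\F_p[S_B(V)]\quad\text{and}\quad\F_p[I_A(V)]\simeq\F_p[I_B(V)].$$
\end{prop}

\begin{proof}
Pass to Frattini quotients in Theorem \ref{prop thm}, and add the summand spanned by the basepoint. This gives the first isomorphism, naturally in $V$. It and its inverse are tight by Lemma \ref{fixed lem}. By naturality, both preserve the spans of the degenerate elements. Dividing by these gives the second isomorphism.
\end{proof}

\begin{prop}\label{susp tight prop}
For all finite groups $G,H$ and all finite $p$--groups $P$, the map $\theta$ of Corollary \ref{theta cor} induces a tight map of $\Out(P)$--modules
$$\bar\theta:\F_p[\Inj(P,G)]\ra\F_p[\Inj(P,H)].$$
\end{prop}

\begin{proof}
The noninjective classes are those pulled back from proper quotients of $P$. By naturality $\theta$ preserves their span, and we let $\bar\theta$ be the map on quotients.

Suppose that a $p$--element $\alpha\in\Out(P)$ fixes the class of an injection $\psi:P\ra G$. Identify $P$ with its image. Some $p$--element $g\in N_G(P)$ induces $\alpha$, and $\tilde P=\langle P,g\rangle$ is a $p$--group. By naturality, $\theta(\psi)$ is the restriction of an element of $\F_p[\Rep(\tilde P,H)]$. So every class in its support extends over $\tilde P$, and is therefore fixed by $\alpha$.
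\end{proof}

\subsection{Recovering a stabilizer}

\begin{lem}\label{orbit lem}
Let $\theta:\F_p[T]\ra\F_p[T']$ be a tight isomorphism of $L$--modules. Let $t\in T$ have stabilizer $\Gamma$, and put $K=\Gamma^{\circ}$ and $W=N_L(K)/K$. Assume that $T^K$ lies in the orbit of $t$.

Then $T'^K$ is a single $W$--orbit. The stabilizer $\Gamma'\leq L$ of any of its points satisfies $\Gamma'^{\circ}=K$, and $\Gamma/K$ and $\Gamma'/K$ are pointwise conjugate in $W$.
\end{lem}

\begin{proof}
The only conjugate of $K$ contained in $\Gamma$ is $K$ itself, so $T^K$ is the $W$--orbit of $t$. The isomorphism of $W$--modules $\F_p[T^K]\simeq\F_p[T'^K]$ shows, on taking coinvariants, that $T'^K$ is also a single orbit.

Put $K'=\Gamma'^{\circ}$, which contains $K$. It fixes a point of $T'$, and so by tightness it fixes a point of $T$, necessarily in $T^K$. The $p$--elements in the stabilizer of that point generate $K$. Hence $K'=K$. The isomorphism above now identifies the permutation modules of $W$ on the cosets of the $p'$--subgroups $\Gamma/K$ and $\Gamma'/K$.
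\end{proof}

The next lemma verifies the hypothesis on $T^K$ in the case we need.

\begin{lem}\label{order lem}
Let $G$ have characteristic $p$, and put $Q=O_p(G)$ and $K=G^{\circ}/Q\leq\Out(Q)$. Let $H$ be a finite group, and let $\psi\in\Inj(Q,H)^K$. Then $|H^{\circ}|\geq|G^{\circ}|$, and if equality holds then $\psi(Q)\leq O_p(H)$.

In particular, $\Inj(Q,G)^K$ lies in the $\Out(Q)$--orbit of the inclusion.
\end{lem}

\begin{proof}
Let $E\leq N_H(\psi Q)$ be the preimage of $K$. Then $E^{\circ}$ maps onto $K^{\circ}=K$, with $\psi(Q)$ in the kernel. So $|H^{\circ}|\geq|E^{\circ}|\geq|Q||K|=|G^{\circ}|$. If equality holds, then $\psi(Q)$ is normal in $H^{\circ}$, and thus lies in $O_p(H^{\circ})\leq O_p(H)$. For the last statement, take $H=G$.
\end{proof}

\section{Proofs of Theorems \ref{main thm} and \ref{inv thm}}\label{proof sec}

\subsection{The proof of Theorem \ref{main thm}}

Lemma \ref{tel lem} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is immediate. Assume (a). We may take $n\geq2$. Then the maps $\theta$ of Corollary \ref{theta cor} are isomorphisms, and the maps $\bar\theta$ are tight isomorphisms. In particular the same $p$--groups embed in $G$ and $H$, so their Sylow subgroups have the same order.

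Let $S$ be a Sylow $p$--subgroup of $G$, and put
$$Q=O_p(G),\quad \Gamma=G/Q\leq\Out(Q),\quad K=\Gamma^{\circ},\quad W=N_{\Out(Q)}(K)/K.$$
Let $\iota\in\Inj(Q,G)$ be the inclusion, whose stabilizer is $\Gamma$.

\medskip\noindent{\em Step 1: construction of $H_1$.}
Choose an injection $\psi:Q\ra H$ whose class is in the support of $\bar\theta(\iota)$. This class is fixed by $K$. By Lemmas \ref{orbit lem} and \ref{order lem}, its stabilizer $\Gamma'$ satisfies $\Gamma'^{\circ}=K$ and $|\Gamma'|=|\Gamma|$, and $\Inj(Q,H)^K$ is its $W$--orbit.

Put $R=\psi(Q)$ and $N=N_H(R)$, so that $N/RC_H(R)\simeq\Gamma'$. Comparing $p$--parts of orders gives
$$|S|\geq|N|_p=|RC_H(R)|_p\,|K|_p\geq|Q|\,|K|_p=|S|.$$
So $N$ contains a Sylow subgroup of $H$, and $Z(R)$ is a central Sylow subgroup of $C_H(R)$. Therefore $C_H(R)=Z(R)\times D$, where $D$ has order prime to $p$ and is normal in $N$.

Let $H_1=N/D$. This is an extension of $\Gamma'$ by $R$ with faithful outer action, so it has characteristic $p$. The subgroup $H_1^{\circ}$ is the preimage of $K$. The map $BN\ra BH_1$ is a mod $p$ homology isomorphism.

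\medskip\noindent{\em Step 2: comparison of extensions.}
Any class in the support of $\bar\theta(\iota)$ is represented by $\psi\alpha$, where the outer class of $\alpha\in\Aut(Q)$ normalizes $K$. We claim that $\psi\alpha$ extends to an isomorphism $G^{\circ}\ra H_1^{\circ}$.

Since $\theta(\iota)$ is restricted from $S$, the map $\psi\alpha$ extends to a homomorphism $\phi:S\ra H$. The image normalizes $R$ and is a $p$--group, so $\phi$ induces $S\ra H_1^{\circ}$.

Use $\psi\alpha$ to regard $H_1^{\circ}$ as an extension of $K$ by $Q$, with outer action the inclusion $K\leq\Out(Q)$. The group $G^{\circ}$ is another such extension. Two such extensions differ by a class in $H^2(K;Z(Q))$, and this class is compatible with restriction to subgroups \cite[IV.8]{maclane}. The map $\phi$ is an equivalence between their restrictions to the Sylow subgroup $S/Q$ of $K$. As $Z(Q)$ is a $p$--group, restriction to $S/Q$ is injective on cohomology. So the difference class vanishes, which proves the claim.

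\medskip\noindent{\em Step 3: $H_1$ is akin to $G$.}
Apply Step 2 with $\alpha=1$ to identify $H_1^{\circ}$ with $G^{\circ}$. Let $W_0$ be the image of the restriction map $\Out(G^{\circ})\ra W$. It contains both $\Gamma/K$ and $\Gamma'/K$.

Step 2 shows that $\bar\theta(\iota)$ is supported on the $W_0$--orbit of $\psi$. So $\bar\theta$ restricts to an injective $W_0$--map $\F_p[\iota W_0]\ra\F_p[\psi W_0]$. The dimensions agree, since $|\Gamma|=|\Gamma'|$. Hence $\Gamma/K$ and $\Gamma'/K$ are pointwise conjugate in $W_0$.

An element in the kernel of $\Out(G^{\circ})\ra W_0$ is represented by an automorphism that is the identity on $Q$. Since $C_G(Q)=Z(Q)$, this has the form $g\mapsto z(gQ)g$ for a cocycle $z:K\ra Z(Q)$. The kernel is therefore a $p$--group. By the Schur--Zassenhaus theorem, two $p'$--elements of $\Out(G^{\circ})$ are conjugate exactly when their images in $W_0$ are. Thus $G/G^{\circ}$ and $H_1/H_1^{\circ}$ are pointwise conjugate in $\Out(G^{\circ})$.

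\medskip\noindent{\em Step 4: $N$ controls fusion in $H$.}
By Step 3 and Lemma \ref{tel lem}, there are $p$--local equivalences
$$\Sigma^nBN\simeq\Sigma^nBH_1\simeq\Sigma^nBG\simeq\Sigma^nBH.$$
So Corollary \ref{theta cor} gives $|\Rep(P,N)|=|\Rep(P,H)|$ for every finite $p$--group $P$. The map $\Rep(P,N)\ra\Rep(P,H)$ is onto because $N$ contains a Sylow subgroup of $H$, and hence it is bijective. By the stable elements theorem, $BN\ra BH$ is a mod $p$ cohomology isomorphism. Thus $BH^{\wedge}_p\simeq(BH_1)^{\wedge}_p$, and (c) holds.

\medskip
Finally, suppose that $H$ has characteristic $p$. Lemma \ref{order lem} then applies in both directions. It gives $|H^{\circ}|=|G^{\circ}|$, and then $R\leq O_p(H)$ and $|O_p(H)|\leq|Q|$. So $R=O_p(H)$, $N=H$, and $D=1$. Hence $H_1=H$. \qed

\subsection{The proof of Theorem \ref{inv thm}}

Put $A=H^*(BV)^{\Gamma}$ and $A'=H^*(BV)^{\Gamma'}$.

If (b) holds, Proposition \ref{hopf tight prop} gives a tight isomorphism
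$$\F_p[\Gamma\backslash GL(V)]\simeq\F_p[\Gamma'\backslash GL(V)],$$
and Lemma \ref{orbit lem} gives (a).

Assume (a). Let $N=N_{GL(V)}(K)$ and $W=N/K$, and choose an isomorphism of $W$--modules $u:\F_p[\Gamma\backslash N]\ra\F_p[\Gamma'\backslash N]$. The image $\sum c_tt$ of the base coset is fixed by $\Gamma$. Now $\Gamma$ acts on the free pro--$p$ group with basis $\Gamma'\backslash N\subset S_{A'}(V)$ through the $p'$--group $\Gamma/K$. Under a coprime action, fixed points lift from the Frattini quotient. So $\sum c_tt$ lifts to an element of
$$\Pi(S_{A'}(V))^{\Gamma}=\Hom_{\K}(J^{\vee}(A'),A).$$
This element defines a map of unstable Hopf algebras $J^{\vee}(A')\ra J^{\vee}(A)$. On primitives it is $\sum c_tt^*:\bar A'\ra\bar A$. That is the map obtained by applying $\Hom_W(-,\tilde H^*(BV)^K)$ to $u$, so it is bijective. Both Hopf algebras are cofree as coalgebras, and (b) follows.

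Now put $G=V\rtimes\Gamma$ and $H=V\rtimes\Gamma'$. If (a) holds, both contain $V\rtimes K$, and $W$ maps to $\Out(V\rtimes K)$. Lemma \ref{tel lem} then gives (d). Looping gives (d)$\Rightarrow$(c).

Lastly, assume (c) and $O_p(\Gamma)=O_p(\Gamma')=1$. Then $G$ and $H$ have characteristic $p$, with $O_p(G)=O_p(H)=V$. Proposition \ref{hopf tight prop} gives a tight isomorphism $\F_p[\Inj(V,G)]\simeq\F_p[\Inj(V,H)]$. By Lemma \ref{order lem} in both directions, $|G^{\circ}|=|H^{\circ}|$, and every $\Gamma^{\circ}$--fixed class in $\Inj(V,H)$ has image $V$. The stabilizer of such a class is a conjugate of $\Gamma'$. So Lemma \ref{orbit lem} gives (a). \qed

\section{Details of the two examples}\label{ex sec}

\subsection{The lens space of Example \ref{lens ex}}

Let $X_0$ be the $(2p-2)$--skeleton of $X$. Its reduced integral homology is $p$--torsion and lies in odd degrees. By the Atiyah--Hirzebruch spectral sequence, $\pi^s_{2p-2}(X_0)$ is generated by $\alpha_1$ on the bottom cell, or by $\eta$ if $p=2$. A nonzero attaching class would thus be detected by $P^1$, respectively $Sq^2$, on $H^1(X)$. These operations vanish by instability. So the top cell splits off stably, and $X$ is stably equivalent to $Y$.

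Let $Z$ be $X$ or $Y$, and let $a$ generate $H^1(\Omega\Sigma Z)\simeq\F_p$. The class $(\beta a)^p$ is primitive. It vanishes because the primitives are $\tilde H^*(Z)$, which is zero in degree $2p$. So $z=a(\beta a)^{p-1}$ is a $\beta$--cycle.

The $\beta$--homology of $\tilde H^*(Z)$ is spanned by the top class. By the K\"unneth theorem, restriction along $Z\ra\Omega\Sigma Z$ is an isomorphism on $\beta$--homology in degree $2p-1$. The class $z$ restricts to a generator when $Z=X$, and to zero when $Z=Y$. Thus $z$ is in the image of $\beta$ for $Y$ but not for $X$. An algebra isomorphism commuting with $\beta$ would preserve this property.

\subsection{The wreath products of Example \ref{wreath ex}}

Call a group {\em cyclic mod $p$} if it has a normal $p$--subgroup with cyclic quotient of order prime to $p$. Conlon's theorem \cite{conlon} says that finite $L$--sets have isomorphic permutation modules over $\Z_p$ if each cyclic mod $p$ subgroup of $L$ has equally many fixed points on them.

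In both $\Gamma$ and $\Gamma'$, the normalizer of $C_p$ is cyclic, of order $p$ if $p$ is odd and of order $2q$ if $p=2$. Hence their cyclic mod $p$ subgroups are cyclic. Each element of order divisible by $p$ lies in exactly one conjugate of this normalizer, and the other nonidentity elements have order $q$. So $\Gamma$ and $\Gamma'$ have equally many elements of each order.

Embed both groups in $L=\Sigma_m$, $m=pq^3$, by their regular representations. A subgroup $U\leq L$ has no fixed points on $L/\Gamma$ unless it acts freely on the $m$ letters. If it does, the number of fixed points is $|C_L(U)|/m$ times the number of injective homomorphisms $U\ra\Gamma$. The same holds for $\Gamma'$. Conlon's theorem thus gives
$$\F_p[L/\Gamma]\simeq\F_p[L/\Gamma'].$$

Let $V=\F_p^m$, so that $G=V\rtimes\Gamma$ and $H=V\rtimes\Gamma'$. Then $BG=(L/\Gamma\times BV)_{hL}$, and $H_*(BG)=H_*(L;\F_p[L/\Gamma]\otimes C_*(BV))$. The same formulas hold for $H$. The isomorphism above is a sum of double coset maps, and each of these is realized by a transfer followed by a covering projection. The sum is a stable map $BG_+\ra BH_+$ that is a mod $p$ homology isomorphism. Discarding the summands in degree zero, we see that $BG^{\wedge}_p$ and $BH^{\wedge}_p$ are stably equivalent.

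On the other hand, $O_p(\Gamma)=O_p(\Gamma')=1$. The group $\Gamma'^{\circ}$ contains $[M',C_p]=M'$, whereas the Sylow $q$--subgroups of $\Gamma$ are abelian. So $\Gamma^{\circ}\not\simeq\Gamma'^{\circ}$ and $G^{\circ}\not\simeq H^{\circ}$. The remaining claims follow from Theorems \ref{main thm} and \ref{inv thm}.

\section{An application, and a remaining question}\label{app sec}

The transfer makes $BG$ a $p$--local stable retract of the classifying space of its Sylow subgroup. We can say exactly when a retraction exists at a finite stage, with no hypothesis on $G$.

\begin{thm}
Let $G$ be a finite group with Sylow $p$--subgroup $S$. Localized at $p$, the following are equivalent.
\itm{a} $\Sigma^nBG$ is a retract of $\Sigma^nBP$, for some $n\geq1$ and some finite $p$--group $P$.
\itm{b} $\Sigma BG$ is a retract of $\Sigma BS$.
\itm{c} $N_G(S)$ controls $p$--fusion in $G$.
\end{thm}

\begin{proof}
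If (c) holds, then $BN_G(S)\ra BG$ is a mod $p$ homology isomorphism, and Lemma \ref{tel lem}(a) gives (b). Clearly (b) implies (a).

Assume (a), with $n\geq2$, and let $Q\leq S$. Proposition \ref{susp tight prop} gives a tight split injection $\F_p[\Inj(Q,G)]\ra\F_p[\Inj(Q,P)]$. So $\Out_G(Q)^{\circ}$ fixes a point of $\Inj(Q,P)$, and is therefore a $p$--group.

By Alperin's fusion theorem \cite[Theorem A.10]{blo}, fusion is generated by the $G$--automorphisms of subgroups $Q\leq S$ with $C_S(Q)\leq Q$ and $O_p(\Out_G(Q))=1$. For such a $Q$, we have shown that $\Out_G(Q)$ has order prime to $p$. It contains $N_S(Q)/Q$, so $Q=S$. This proves (c).
\end{proof}

\begin{rem}
We have not classified the suspensions of $BG$ for all finite groups. Proposition \ref{susp tight prop} holds for all of them, but the proof of Theorem \ref{main thm} uses a single subgroup $Q$ that controls fusion. Does $\Sigma^nBG$ always determine the smallest subsystem of index prime to $p$ in the fusion system of $G$?
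\end{rem}

\end{document}
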